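\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Did}{\mathcal{D}^{1,2}(\R^3)}
\newcommand{\stereo}{\mathcal{S}}
\newcommand{\Lin}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The degree of the scalar curvature equation on $S^3$]
{A short proof of the degree formula for the scalar curvature equation on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's formula for the Leray-Schauder degree of the
prescribed scalar curvature equation on $S^3$. The curvature is a positive Morse
function whose Laplacian may vanish at critical points. We deform it to a
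nondegenerate function in a direction in which the Kazdan-Warner identities forbid blow-up.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Let $g_0$ be the round metric of the unit sphere $S^3\subset\R^4$. The conformal metric
$\varphi^4g_0$ has scalar curvature $K=6(1+k)$ exactly when $\varphi$ satisfies, with $t=1$,
\begin{equation}
\label{eq:main}
-8\Delta_{S^3}\varphi+6\varphi=6(1+tk)\varphi^5,\quad \varphi>0\ \text{ in }S^3.
\end{equation}
The identities of Kazdan and Warner \cite{KW} show that this equation can fail to have a
solution even for positive $K$. The classical existence theory is due to Bahri and Coron
\cite{BC}, Chang, Gursky and Yang \cite{CGY}, and Schoen and Zhang \cite{SZ}; see Li
\cite{Li} for higher dimensions. It treats positive Morse functions with
\begin{equation}
\label{eq:nd}
\tag{nd}
\Delta_{S^3}K\neq0\ \text{ at every critical point of }K,
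\end{equation}
and counts the critical points at which the Laplacian is negative.
Schneider \cite{S1,S2,S3} removed \eqref{eq:nd} and found how the remaining critical
points must be counted. Our purpose is to give a simpler proof of his theorem.

For $\theta\in S^3$ we identify $\theta^\perp$ with $\R^3$ and use the stereographic chart
\[
\stereo_\theta(x):=\frac{2x+(1-|x|^2)\theta}{1+|x|^2}.
\]
For any function $k$ on $S^3$ we put $k_\theta:=k\circ\stereo_\theta$. Let $k$ be a Morse
function, $\Crit(k)$ its set of critical points, and $\ind(k,\theta)$ its Morse index at
$\theta\in\Crit(k)$. With $T^2_{k_\theta,0}$ denoting the second Taylor polynomial of
$k_\theta$ at $0$, Schneider's invariants of a critical point are
\begin{align*}
a_0(\theta)&:=\lim_{r\to0}\int_{|x|>r}\big(k_\theta(x)-T^2_{k_\theta,0}(x)\big)|x|^{-6}\,dx,\\
a_1(\theta)&:=\Delta^2k_\theta(0)+\nabla\Delta k_\theta(0)\cdot
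\big(D^2k_\theta(0)\big)^{-1}\nabla\Delta k_\theta(0),\\
a_2(\theta)&:=k(\theta)a_1(\theta)-q(\theta),\quad\text{where }\
q(\theta):=\frac{15}{8\pi}\int_{\partial B_1(0)}\big|D^2k_\theta(0)(x,x)\big|^2\,dS.
\end{align*}
The exceptional values of $t$ form the finite set
\[
T:=\Big\{-\frac{a_1(\theta)}{a_2(\theta)}\,:\ \theta\in\Crit(k),\
\Delta k_\theta(0)=a_0(\theta)=0,\ a_2(\theta)\neq0\Big\}.
\]
To each critical point we attach the sign
\begin{equation}
\label{eq:sigma}
\sigma_t(\theta):=\lim_{\mu\to0^+}\sgn\Big(\Delta k_\theta(0)+a_0(\theta)\mu
-\big(a_1(\theta)+ta_2(\theta)\big)\mu^2\Big).
\end{equation}
Since $\Delta k_\theta(0)=4\Delta_{S^3}k(\theta)$, either Laplacian may be used here.

\begin{theorem}[Schneider \cite{S3}]
\label{t:main}
Let $1+k\in C^4(S^3)$ be a positive Morse function and let $t\in(0,1]\setminus T$.
Then the solutions of \eqref{eq:main} are bounded in $C^2(S^3)$ and bounded away from zero,
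and the Leray-Schauder degree of \eqref{eq:main} is
\[
d(t)=-\Big(1+\sum_{\theta\in\Crit(k),\ \sigma_t(\theta)=-1}(-1)^{\ind(k,\theta)}\Big).
\]
In particular, \eqref{eq:main} has a solution if $d(t)\neq0$.
\end{theorem}

In \cite{S3} the theorem is stated for $k\in C^5(S^3)$, with the remark that $C^4$ suffices.
The proof there replaces $k$ by $k+sh$, where $h\ge0$ vanishes near $\Crit(k)$, and takes
the degree for $s>0$ from \cite{S2}. Some solutions may then blow up as $s\to0$. They have to
be constructed, shown to be unique and nondegenerate, and counted with their local degrees.
This rests on the finite dimensional reduction of \cite{S1}, expanded to fourth order,
and on expansions of its derivatives in all parameters.

We keep the family $k+sh$, but take $h_\theta(x)=\sigma_t(\theta)|x|^2$ near each critical
point. If solutions concentrate at $\theta$ at a scale $\mu\to0$ while $s\to0^+$,
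we show that $\theta$ is critical, that $\Delta k_\theta(0)=0$, and that
\[
6\sigma_t(\theta)\,s+\Big(\frac{12}{\pi^2}a_0(\theta)\,\mu
-\frac{a_1(\theta)+ta_2(\theta)}{2(1+tk(\theta))}\,\mu^2\Big)=o(s+\mu^2).
\]
The two terms on the left have the same sign, and this rules out blow-up. So $k$ has the same
degree as $k+sh$, which satisfies \eqref{eq:nd}, and there are no blow-up solutions to count.

We thus need only a necessary condition for blow-up, and we can read it off from the
Kazdan-Warner identities without any reduction. The numbers $\Delta k_\theta(0)$,
$a_0(\theta)$ and $\Delta^2k_\theta(0)$ appear as Taylor coefficients of the harmonic extension
of $\Delta k_\theta$ to a half space. The number $q(\theta)$ comes from one explicit test function.

Besides standard elliptic theory and the classification in \cite{CGS}, we quote two theorems
from the classical theory: the degree formula under \eqref{eq:nd} (Theorem \ref{t:nd}) and the
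fact that solutions on $S^3$ form at most one bubble (Theorem \ref{t:bubble}).
Neither involves $a_0$, $a_1$ or $a_2$, and we use nothing proved in \cite{S1,S2,S3}.
The expression in parentheses above was found by Schneider. Inserting a refined estimate of the
bubble into a Pohozaev identity is a well-known technique; see Chen and Lin \cite{CL},
Khuri, Marques and Schoen \cite{KMS}, and Leung \cite{Le}. The compactness argument of
Lemma \ref{l:w} and the use of an explicit solution of the linearized equation are modeled on
that technique.

\section{Preliminaries}
\label{s:prelim}
For positive $F\in C^4(S^3)$ consider
\begin{equation}
\label{eq:F}
-8\Delta_{S^3}\varphi+6\varphi=6F\varphi^5,\quad\varphi>0\ \text{ in }S^3.
\end{equation}
Its solutions are the positive fixed points of the compact map
$L_F(\varphi):=(-8\Delta_{S^3}+6)^{-1}(6F\varphi^5)$ of $C^2(S^3)$. If they all lie in
\[
\mathcal B_C:=\{\varphi\in C^2(S^3)\,:\ \|\varphi\|_{C^2}<C,\ \varphi>C^{-1}\},
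\]
the Leray-Schauder degree of \eqref{eq:F} is $\deg(Id-L_F,\mathcal B_C,0)$.

\begin{theorem}[Chang, Gursky and Yang \cite{CGY}; see also \cite{Li}]
\label{t:nd}
Let $F\in C^4(S^3)$ be a positive Morse function with $\Delta_{S^3}F\neq0$ on $\Crit(F)$.
Then for all large $C$ the solutions of \eqref{eq:F} lie in $\mathcal B_C$, and
\[
\deg(Id-L_F,\mathcal B_C,0)=
-\Big(1+\sum_{\theta\in\Crit(F),\ \Delta_{S^3}F(\theta)<0}(-1)^{\ind(F,\theta)}\Big).
\]
\end{theorem}

Integrals without a domain are over $\R^3$, and $\|\cdot\|_p$ is the norm of $L^p(\R^3)$.
The space $\Did$ consists of the functions in $L^6$ with gradient in $L^2$. The standard bubble
\[
U(x):=(1+|x|^2)^{-1/2}
\]
solves $-\Delta U=3U^5$. We have $U^3\in L^{6/5}$, $U^4\in L^{3/2}$, and
\begin{equation}
\label{eq:int}
\int U^4=\pi^2,\qquad \int U^6=\int x_j^2\,U^6=\frac{\pi^2}{4},\qquad
\int_0^\infty\frac{r^6\,dr}{(1+r^2)^4}=\frac{5\pi}{32}.
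\end{equation}
The map $\varphi\mapsto u=U\varphi_\theta$ is an isomorphism of $H^1(S^3)$ onto $\Did$,
and it turns \eqref{eq:F} into $-\Delta u=3F_\theta u^5$. The derivatives of $F_\theta$ up to
order four are bounded on $\R^3$.

We need two facts about $\Lin:=-\Delta-15U^4$. The equation $\Lin(U\eta_\theta)=0$ means
$-\Delta_{S^3}\eta=3\eta$, so that $\eta$ is a linear function. Hence the kernel of $\Lin$ in $\Did$
consists of the functions $\big(\beta\cdot x+\beta_0(1-|x|^2)\big)U^3$, and
\begin{equation}
\label{eq:kernel}
W\in\Did,\quad \Lin W=0,\quad W(0)=0,\quad\nabla W(0)=0\quad\Longrightarrow\quad W=0.
\end{equation}
Next, let $Q$ be a harmonic quadratic form. From $\nabla U^3=-3xU^5$ and $\Delta U^3=6U^5-15U^7$
we get $\Delta(QU^3)=-12QU^5+Q(6U^5-15U^7)$, that is,
\begin{equation}
\label{eq:test}
\Lin(QU^3)=6QU^5.
\end{equation}
Note that $QU^3\in\Did$ and $|QU^3|\le CU$.

For a bounded continuous function $g$ on $\R^3$ and $\mu>0$ let
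\[
P[g](y,\mu):=\frac1{\pi^2}\int g(y+\mu x)\,U^4\,dx
=\frac1{\pi^2}\int\frac{\mu\,g(z)\,dz}{(\mu^2+|z-y|^2)^2}.
\]
This is the Poisson integral of the half space $\R^3\times(0,\infty)$. It is harmonic in $(y,\mu)$
and continuous up to $\mu=0$, with boundary values $g$.

\begin{lemma}
\label{l:poisson}
Let $k\in C^4(S^3)$, $\theta\in\Crit(k)$ and $\Delta k_\theta(0)=0$. Then, as $(y,\mu)\to0$,
\[
P[\Delta k_\theta](y,\mu)=y\cdot\nabla\Delta k_\theta(0)+\frac{12}{\pi^2}a_0(\theta)\mu
-\frac12\Delta^2k_\theta(0)\mu^2+o(|y|+\mu^2).
\]
\end{lemma}
\begin{proof}
Let $H:=P[\Delta k_\theta]$, so that $H(0,0)=0$. The functions $\nabla_yH=P[\nabla\Delta k_\theta]$
and $\partial_\mu^2H=-\Delta_yH=-P[\Delta^2k_\theta]$ are continuous up to $\mu=0$. Therefore
\begin{align*}
H(y,\mu)&=H(0,\mu)+y\cdot\nabla\Delta k_\theta(0)+o(|y|),\\
H(0,\mu)&=\partial_\mu H(0,0)\,\mu-\tfrac12\Delta^2k_\theta(0)\mu^2+o(\mu^2).
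\end{align*}
It remains to find $\partial_\mu H(0,0)$. Let $m(r)$ be the mean of $k_\theta-k_\theta(0)$ over
$\partial B_r(0)$. The mean of $T^2_{k_\theta,0}$ is $k_\theta(0)$, so
$a_0(\theta)=4\pi\int_0^\infty m\,r^{-4}\,dr$. The mean of $\Delta k_\theta$ is $r^{-2}(r^2m')'$.
It is bounded, and it is $O(r^2)$ because $\Delta k_\theta(0)=0$ and linear terms have mean zero.
Hence $m'=O(r^3)$ and $m=O(r^4)$ as $r\to0$, while $m$ and $m'$ are bounded at infinity.
Dominated convergence and two integrations by parts give
\[
\frac{H(0,\mu)}{\mu}=\frac4\pi\int_0^\infty\frac{(r^2m')'\,dr}{(\mu^2+r^2)^2}
\ \longrightarrow\ \frac4\pi\int_0^\infty\frac{(r^2m')'}{r^4}\,dr
=\frac{48}{\pi}\int_0^\infty\frac{m}{r^4}\,dr=\frac{12}{\pi^2}a_0(\theta).\qedhere
\]
\end{proof}

\section{The blow up analysis}
\label{s:blowup}
On $S^3$ an unbounded sequence of solutions has, along a subsequence, exactly one blow-up point,
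and this point is isolated simple. We use this in the form of the following inequality.
See also \cite[Theorem 1.7]{JLX}, which gives uniform convergence to a constant after a conformal
transformation.

\begin{theorem}[Schoen and Zhang \cite{SZ}, Li \cite{Li}]
\label{t:bubble}
Let $F_i$ converge in $C^2(S^3)$ to a positive function. Let $\varphi_i$ solve \eqref{eq:F}
with $F=F_i$, and suppose that $\Lambda_i:=\max\varphi_i=\varphi_i(\theta_i)\to\infty$.
Then, along a subsequence and with $C$ independent of $i$,
\[
\varphi_i(\xi)\le C\Lambda_i^{-1}\dist(\xi,\theta_i)^{-1}
\quad\text{for all }\xi\in S^3\setminus\{\theta_i\}.
\]
\end{theorem}

In this section and the next we work in the following setting. The function $k$ is as in
Theorem \ref{t:main}, $t\in(0,1]$, and $h\in C^\infty(S^3)$ satisfies $\nabla h=0$ on $\Crit(k)$.
We assume that $0\le s_i\to0$, that $\varphi_i$ solves \eqref{eq:F} with $F=1+t(k+s_ih)$, and that
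$\max\varphi_i\to\infty$. We pass to a subsequence for which the inequality of
Theorem \ref{t:bubble} holds and $\theta_i\to\theta$. Constants $C$ do not depend on $i$.

Put $u_i:=U\cdot(\varphi_i)_\theta$ and
\[
G_i:=1+t(k_\theta+s_ih_\theta),\qquad G:=1+tk_\theta.
\]
Then $G_i\to G$ uniformly on $\R^3$, with all derivatives up to order four.
Let $y_i$ be a maximum point of $u_i$, and define
\[
\mu_i:=\frac{1}{G_i(y_i)^{1/2}u_i(y_i)^{2}},\quad
v_i(x):=\frac{u_i(y_i+\mu_ix)}{u_i(y_i)},\quad
f_i(x):=\frac{G_i(y_i+\mu_ix)}{G_i(y_i)}-1.
\]
With this scaling,
\begin{equation}
\label{eq:v}
-\Delta v_i=3(1+f_i)v_i^5,\qquad 0<v_i\le v_i(0)=1.
\end{equation}
For fixed $i$ we have $v_i=O(|x|^{-1})$ and $\nabla v_i=O(|x|^{-2})$ at infinity. So we may multiply
\eqref{eq:v} by $\nabla v_i$ and by $x\cdot\nabla v_i+\frac12v_i$ and integrate by parts.
This gives the Kazdan-Warner identities
\begin{equation}
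\label{eq:KW}
\int\nabla f_i\;v_i^6=0,\qquad\int(x\cdot\nabla f_i)\,v_i^6=0.
\end{equation}

\begin{lemma}
\label{l:first}
We have $y_i\to0$, $\mu_i\to0$, $\theta\in\Crit(k)$, and $v_i\to U$ locally uniformly. Moreover,
\begin{equation}
\label{eq:bounds}
v_i\le CU,\qquad|\nabla f_i|\le C\mu_i^2U^{-1},\qquad|f_i|\le C\mu_i^2U^{-2}\quad\text{ in }\R^3.
\end{equation}
\end{lemma}
\begin{proof}
Let $p_i:=\stereo_\theta^{-1}(\theta_i)$, so that $p_i\to0$. Since
$U(p_i)\Lambda_i\le u_i(y_i)\le\Lambda_i$, the scale $\mu_i$ is comparable to $\Lambda_i^{-2}$
and tends to $0$. Theorem \ref{t:bubble} and the formula
$|\stereo_\theta(x)-\stereo_\theta(p)|=2|x-p|U(x)U(p)$ give
\[
u_i(x)\le C\Lambda_i^{-1}|x-p_i|^{-1}\quad\text{in }\R^3.
\]
Taking $x=y_i$ we find $|y_i-p_i|\le C\mu_i$. Hence $y_i\to0$, and $v_i(x)\le C|x|^{-1}$ outside
a fixed ball. As $v_i\le1$, this proves $v_i\le CU$. By elliptic estimates $(v_i)$ is precompact in
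$C^2_{loc}$. Every limit solves $-\Delta v=3v^5$ with $0<v\le v(0)=1$, and the only such function
is $U$ by \cite{CGS}.

The first identity in \eqref{eq:KW} says $\int\nabla G_i(y_i+\mu_ix)\,v_i^6=0$. Since $D^2G_i$ is
uniformly bounded,
\[
|\nabla G_i(y_i)|\int v_i^6\le C\mu_i\int|x|\,U^6.
\]
Thus $|\nabla G_i(y_i)|\le C\mu_i$, and in the limit $\nabla k_\theta(0)=0$. It also follows that
$|\nabla f_i(x)|\le C\mu_i^2(1+|x|)$. Integrating from $f_i(0)=0$ gives the last bound.
\end{proof}

Let $w_i:=v_i-U\in\Did$. Then $w_i(0)=0$, $\nabla w_i(0)=0$, and
\begin{equation}
\label{eq:w}
-\Delta w_i=b_iw_i+3f_iv_i^5,\qquad v_i^6-U^6=c_iw_i,
\end{equation}
where $b_i:=3\sum_{j=0}^4v_i^jU^{4-j}$ and $c_i:=\sum_{j=0}^5v_i^jU^{5-j}$. By Lemma \ref{l:first},
\begin{equation}
\label{eq:bc}
0<b_i\le CU^4,\quad 0<c_i\le CU^5,\quad\text{and}\quad b_i\to15U^4,\quad c_i\to6U^5\ \text{ pointwise.}
\end{equation}

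\begin{lemma}
\label{l:w}
We have $\|w_i\|_6\le C\mu_i^2$.
\end{lemma}
\begin{proof}
Otherwise $\mu_i^2/\|w_i\|_6\to0$ along a subsequence. By \eqref{eq:bounds} and \eqref{eq:w},
the functions $W_i:=w_i/\|w_i\|_6$ then satisfy
\[
|\Delta W_i+b_iW_i|\le o(1)\,U^3\quad\text{in }\R^3.
\]
So $\Delta W_i$ is bounded in $L^{6/5}\cap L^6$, and $W_i$ is bounded in $\Did$ and in
$W^{2,6}_{loc}$. A subsequence converges weakly in $\Did$ and strongly in $C^1_{loc}$.
Its limit satisfies the hypotheses of \eqref{eq:kernel}, and so it is zero. For every fixed $R$,
the inequalities of Sobolev and H\"older now yield
\[
1=\|W_i\|_6\le C\|\Delta W_i\|_{6/5}\le C\|U^4W_i\|_{6/5}+o(1)
\le C\|U^4\|_{L^{3/2}(\{|x|>R\})}+o(1).
\]
This is false for large $R$.
\end{proof}

\section{The expansion of the Kazdan-Warner identities}
\label{s:expansion}
The first identity in \eqref{eq:KW} locates the bubble.

\begin{lemma}
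\label{l:center}
In the setting of Section \ref{s:blowup} we have $\nabla G_i(y_i)=O(\mu_i^2)$ and
\[
y_i=-\tfrac12\mu_i^2\big(D^2k_\theta(0)\big)^{-1}\nabla\Delta k_\theta(0)+o(\mu_i^2).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:KW}--\eqref{eq:bc} and Lemma \ref{l:w},
\[
\Big|\int\nabla f_i\;U^6\Big|=\Big|\int\nabla f_i\;c_iw_i\Big|
\le C\mu_i^2\|U^4\|_{6/5}\|w_i\|_6\le C\mu_i^4.
\]
This means $\int\nabla G_i(y_i+\mu_ix)\,U^6=O(\mu_i^3)$. Expand $\nabla G_i$ to second order at $y_i$.
The remainder, divided by $\mu_i^2$, is bounded by $C|x|^2$ and tends to $0$ pointwise.
By symmetry, \eqref{eq:int} and dominated convergence,
\[
\nabla G_i(y_i)+\tfrac12\mu_i^2\,t\,\nabla\Delta k_\theta(0)=o(\mu_i^2).
\]
Since $\nabla k$ and $\nabla h$ vanish at $\theta$, we have $\nabla G_i(0)=0$, and so
$\nabla G_i(y_i)=\big(tD^2k_\theta(0)+o(1)\big)y_i$. The claim follows because $D^2k_\theta(0)$ is
invertible.
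\end{proof}

The second identity relates the scale $\mu_i$ to $s_i$.

\begin{lemma}
\label{l:balance}
In the setting of Section \ref{s:blowup} we have $\Delta k_\theta(0)=0$ and
\begin{equation}
\label{eq:balance}
\Delta h_\theta(0)\,s_i+\frac{12}{\pi^2}a_0(\theta)\,\mu_i
-\frac{a_1(\theta)+ta_2(\theta)}{2(1+tk(\theta))}\,\mu_i^2=o(s_i+\mu_i^2).
\end{equation}
\end{lemma}
\begin{proof}
Since $xU^6=-\frac14\nabla U^4$, we have $\int(x\cdot\nabla f_i)U^6=\frac14\int\Delta f_i\,U^4$,
which is a Poisson integral. The second identity in \eqref{eq:KW} therefore reads
\begin{equation}
\label{eq:exact}
\frac{\pi^2t\mu_i^2}{4G_i(y_i)}\,P[\Delta k_\theta+s_i\Delta h_\theta](y_i,\mu_i)+J_i=0,
\qquad J_i:=\int(x\cdot\nabla f_i)\,c_iw_i.
\end{equation}
Here $|J_i|\le C\mu_i^2\|U^3\|_{6/5}\|w_i\|_6\le C\mu_i^4$. Dividing by $\mu_i^2$ and letting
$i\to\infty$, we find $\Delta k_\theta(0)=0$. Thus the quadratic form
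\[
Q(x):=\frac{t}{2G(0)}D^2k_\theta(0)(x,x)
\]
is harmonic. As $\nabla G_i(y_i)=O(\mu_i^2)$, we have $\mu_i^{-2}f_i\to Q$ and
$\mu_i^{-2}x\cdot\nabla f_i\to2Q$ pointwise. The functions $\mu_i^{-2}(x\cdot\nabla f_i)c_i$ are
dominated by $CU^3$, so they converge to $12QU^5$ in $L^{6/5}$. By Lemma \ref{l:w},
\[
J_i=12\mu_i^2\int QU^5w_i+o(\mu_i^4).
\]
To compute this integral we test the equation in \eqref{eq:w} with $QU^3$. By \eqref{eq:test},
\[
6\int QU^5w_i=\int QU^3\,\Lin w_i=\int(b_i-15U^4)QU^3\,w_i+3\int f_iv_i^5\,QU^3.
\]
The first integral on the right is $o(\mu_i^2)$, because $(b_i-15U^4)QU^3\to0$ in $L^{6/5}$ by
\eqref{eq:bc}. In the second, $\mu_i^{-2}f_iv_i^5QU^3$ is dominated by $CU^4$ and tends to $Q^2U^8$.
Using \eqref{eq:int} and the definition of $q(\theta)$, we obtain
\[
\frac{J_i}{\mu_i^{4}}\ \longrightarrow\ 6\int Q^2U^8
=6\cdot\frac{t^2}{4G(0)^2}\cdot\frac{5\pi}{32}\cdot\frac{8\pi}{15}\,q(\theta)
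=\frac{\pi^2t^2q(\theta)}{8G(0)^2}.
\]
Hence \eqref{eq:exact} becomes
\[
P[\Delta k_\theta+s_i\Delta h_\theta](y_i,\mu_i)=-\frac{tq(\theta)}{2G(0)}\mu_i^2+o(\mu_i^2).
\]
On the other hand $P[\Delta h_\theta](y_i,\mu_i)\to\Delta h_\theta(0)$, so Lemmas \ref{l:poisson} and
\ref{l:center} show that the left side equals
\[
\Delta h_\theta(0)s_i+\frac{12}{\pi^2}a_0(\theta)\mu_i-\frac12a_1(\theta)\mu_i^2+o(s_i+\mu_i^2).
\]
Since $G(0)=1+tk(\theta)$ and $G(0)a_1(\theta)-tq(\theta)=a_1(\theta)+ta_2(\theta)$, this proves
\eqref{eq:balance}.
\end{proof}

\section{The Leray-Schauder degree}
\label{s:degree}
Let $k$ and $t\in(0,1]\setminus T$ be as in Theorem \ref{t:main}. We first check that
$\sigma_t(\theta)\neq0$ for every $\theta\in\Crit(k)$. Only the case
$\Delta k_\theta(0)=a_0(\theta)=0$ needs an argument. If $a_2(\theta)\neq0$, then
$a_1(\theta)+ta_2(\theta)\neq0$ because $t\notin T$. If $a_2(\theta)=0$, then
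$k(\theta)a_1(\theta)=q(\theta)>0$, and again $a_1(\theta)+ta_2(\theta)=a_1(\theta)\neq0$.

As $\Crit(k)$ is finite, we can choose $h\in C^\infty(S^3)$ with
\[
h_\theta(x)=\sigma_t(\theta)|x|^2\ \text{ near }x=0,\quad\text{for every }\theta\in\Crit(k).
\]
We put $F_s:=1+t(k+sh)$, which is positive for small $s$.

\begin{lemma}
\label{l:apriori}
There are $s_0>0$ and $C>0$ such that, for all $s\in[0,s_0]$, every solution of \eqref{eq:F}
with $F=F_s$ lies in $\mathcal B_C$.
\end{lemma}
\begin{proof}
It suffices to bound the solutions from above. Indeed, elliptic estimates then bound them in $C^2$.
They are also bounded below by Harnack's inequality, since the equation at a maximum point gives
$\max\varphi\ge(\max F_s)^{-1/4}$.

If no interval $[0,s_0]$ admits an upper bound, there are $0\le s_i\to0$ and solutions $\varphi_i$
for $F_{s_i}$ with $\max\varphi_i\to\infty$. By Lemmas \ref{l:first} and \ref{l:balance}, a subsequence
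satisfies \eqref{eq:balance} at some $\theta\in\Crit(k)$ with $\Delta k_\theta(0)=0$.
By \eqref{eq:sigma}, $\sigma_t(\theta)$ is the sign of $a_0(\theta)$ if $a_0(\theta)\neq0$, and the sign of
$-(a_1(\theta)+ta_2(\theta))$ otherwise. In both cases the left side of \eqref{eq:balance}, multiplied by
$\sigma_t(\theta)$, is at least $6s_i+c\mu_i^2$ for some $c>0$ and all large $i$.
As $s_i\ge0$ and $\mu_i>0$, it cannot be $o(s_i+\mu_i^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bounds on the solutions are the case $s=0$ of Lemma \ref{l:apriori}. By the same lemma and
homotopy invariance, $\deg(Id-L_{F_s},\mathcal B_C,0)$ does not depend on $s\in[0,s_0]$ when $C$ is large.

Fix a small $s>0$. Since $k$ is a Morse function and $\nabla h=0$ on $\Crit(k)$, the function $F_s$ is a
Morse function with the same critical points and indices as $k$. At each of them,
\[
4\Delta_{S^3}F_s(\theta)=t\big(\Delta k_\theta(0)+6s\,\sigma_t(\theta)\big).
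\]
This has the sign $\sigma_t(\theta)\neq0$, because $\Delta k_\theta(0)$ is zero or has that sign.
Theorem \ref{t:nd} applies to $F_s$ and gives
\[
\deg(Id-L_{F_0},\mathcal B_C,0)=\deg(Id-L_{F_s},\mathcal B_C,0)=d(t).
\]
If $d(t)\neq0$, then $L_{F_0}$ has a fixed point in $\mathcal B_C$, and it solves \eqref{eq:main}.
\end{proof}

\begin{remark}
The signs in the choice of $h$ are forced at the critical points with vanishing Laplacian.
If the sign is reversed at exactly one of them, Theorem \ref{t:nd} gives the degree $d(t)\pm1$ for small
$s>0$. Some solutions must then blow up as $s\to0^+$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC}
A.~Bahri and J.-M.~Coron,
\emph{The scalar-curvature problem on the standard three-dimensional sphere},
J. Funct. Anal. \textbf{95} (1991), 106--172.

\bibitem{CGS}
L.~Caffarelli, B.~Gidas and J.~Spruck,
\emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth},
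Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CGY}
S.-Y.~A.~Chang, M.~J.~Gursky and P.~C.~Yang,
\emph{The scalar curvature equation on $2$- and $3$-spheres},
Calc. Var. Partial Differential Equations \textbf{1} (1993), 205--229.

\bibitem{CL}
C.-C.~Chen and C.-S.~Lin,
\emph{Estimate of the conformal scalar curvature equation via the method of moving planes. II},
J. Differential Geom. \textbf{49} (1998), 115--178.

\bibitem{JLX}
T.~Jin, Y.~Y.~Li and J.~Xiong,
\emph{The Nirenberg problem and its generalizations: a unified approach},
Math. Ann. \textbf{369} (2017), 109--151. Numbering as in arXiv:1411.5743.

\bibitem{KW}
J.~L.~Kazdan and F.~W.~Warner,
\emph{Scalar curvature and conformal deformation of Riemannian structure},
J. Differential Geom. \textbf{10} (1975), 113--134.

\bibitem{KMS}
M.~A.~Khuri, F.~C.~Marques and R.~M.~Schoen,
\emph{A compactness theorem for the Yamabe problem},
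J. Differential Geom. \textbf{81} (2009), 143--196.

\bibitem{Le}
M.~C.~Leung,
\emph{Refined estimates for simple blow-ups of the scalar curvature equation on $S^n$},
Trans. Amer. Math. Soc. \textbf{370} (2018), 1123--1157.

\bibitem{Li}
Y.~Y.~Li,
\emph{Prescribing scalar curvature on $S^n$ and related problems. I},
J. Differential Equations \textbf{120} (1995), 319--410.

\bibitem{S1}
M.~Schneider,
\emph{A priori estimates for the scalar curvature equation on $S^3$},
arXiv:math/0412047.

\bibitem{S2}
M.~Schneider,
\emph{Prescribing scalar curvature on $S^3$},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 563--587.

\bibitem{S3}
M.~Schneider,
\emph{The scalar curvature equation on $S^3$},
arXiv:0808.4005.

\bibitem{SZ}
R.~Schoen and D.~Zhang,
\emph{Prescribed scalar curvature on the $n$-sphere},
Calc. Var. Partial Differential Equations \textbf{4} (1996), 1--25.

\end{thebibliography}

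\end{document}
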